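\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\def\p{\varphi}

\begin{document}

\title{\textsc{A short proof of the Michael--Simon inequalities\\ for $k$-th mean curvatures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Y.~Wang's Michael--Simon inequalities for the $k$-th mean curvatures of a Euclidean hypersurface. Optimal transport and the estimates of polarized curvature integrals are replaced by one linear Neumann problem. Its coefficient matrix is a Newton tensor of $I+L$, where $L$ is the second fundamental form. The argument needs only $k$-convexity, whereas the original theorem assumes $(k+1)$-convexity.
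\end{abstract}

\section{Introduction}

Michael and Simon showed that the Sobolev inequality holds on every submanifold of Euclidean space, once a mean curvature term is added.

\begin{theorem}[\cite{MS}]
Let $M^n$, $n\ge2$, be isometrically immersed in $\mathbb R^N$. Every $\p\in C_c^\infty(M)$ satisfies
\[
\Big(\int_M|\p|^{\frac n{n-1}}\,d\mu_M\Big)^{\frac{n-1}n}\le C(n)\int_M\big(|\vec H|\,|\p|+|\nabla\p|\big)\,d\mu_M .
\]
\end{theorem}

On a hypersurface this compares $\sigma_0(L)=1$ with $\sigma_1(L)$, where $\sigma_j(L)$ is the $j$-th elementary symmetric function of the principal curvatures. Wang \cite{W} obtained a comparison of $\sigma_l(L)$ with $\sigma_k(L)$ for $l<k$, and we reprove it in a stronger form. Throughout, $M$ is smooth and has no boundary, but it need not be compact or complete. It carries a unit normal $\nu$, and $L=d\nu$. We call $M$ \emph{$k$-convex} if $\sigma_1(L),\dots,\sigma_k(L)\ge0$ everywhere.

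\begin{theorem}\label{main}
Let $0\le l<k\le n$, and let $i:M^n\to\mathbb R^{n+1}$ be a $k$-convex isometric immersion. There is a constant $C$, depending only on $n$ and $k$, such that every $\p\in C_c^\infty(M)$ satisfies
\begin{equation}\label{eq:main}
\Big(\int_M\sigma_l(L)\,|\p|^{\frac{n-l}{n-k}}\,d\mu_M\Big)^{\frac{n-k}{n-l}}
\le C\sum_{m=0}^k\int_M\sigma_{k-m}(L)\,|\nabla^m\p|\,d\mu_M .
\end{equation}
When $k=n$ the exponent $\frac{n-l}{n-k}$ is infinite, and the left side means $\max_M|\p|$.
\end{theorem}

Theorem \ref{main} contains every case of \cite[Theorem 1.2]{W}, where $(k+1)$-convexity is assumed for $2\le k\le n-1$. For closed $M$ and $\p\equiv1$ it gives the Alexandrov--Fenchel inequalities, with a non-sharp constant, for all $k$-convex hypersurfaces. Chang and Wang \cite{CW} proved these under $(k+1)$-convexity, and Guan and Li \cite{GL} proved the sharp ones for star-shaped $k$-convex hypersurfaces. See \cite{SW} for a recent account.

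The only earlier proof of Wang's theorem that we know is the one in \cite{W}, which builds on \cite{Cas,CW}. It uses an optimal transport map, with Caffarelli's regularity theory and an approximation argument. It then bounds $\int\sigma_k(D^2v+aL)\p$, where $v$ comes from the transport potential, by nested inductions over four families of polarized curvature integrals. None of these steps is needed here.

We use the Alexandrov--Bakelman--Pucci (ABP) method, in the form due to Cabr\'e \cite{Cab} and, on submanifolds, to Brendle \cite{Br}. The closest earlier work concerns Serre's inequality for positive symmetric tensors \cite{Se}. Pham \cite{P} proved it by the ABP method, and Wu and Yi \cite{WY} extended it to submanifolds. Step 1 of Section 4 is a special case of their argument, and we give it in full. Pham also applied the ABP method to the Newton tensor $T_{k-1}(L)$ of a closed $k$-convex hypersurface. His inequality has $\det T_{k-1}(L)$ in a denominator, and this determinant can degenerate. Our main observation is that the shifted tensor $T_{k-1}(I+L)$ is still divergence free, while its determinant is bounded below by a multiple of the $(n-1)$-th power of its trace. The shift creates lower order terms, but a dilation makes them small enough to absorb. The result is an isoperimetric inequality (Proposition \ref{iso}), which we integrate over level sets in the classical manner of Federer--Fleming and Maz'ya \cite{FF,Ma}.

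Section 2 contains the facts we need about $\sigma_k$ and the shifted tensor. In Section 3 we state Proposition \ref{iso} and deduce Theorem \ref{main} from it. Section 4 proves the proposition, for all $k$ at once.

As in \cite{W}, the constants are not sharp. Below, $C$ denotes a positive constant that depends only on $n$ and $k$ and may change from line to line.

\section{Preliminaries}

\subsection{The $\Gamma_k^+$ cone}

Let $\Gamma_k^+=\{\kappa\in\mathbb R^n:\sigma_1(\kappa)>0,\dots,\sigma_k(\kappa)>0\}$, and put $q_j=\sigma_j/\sigma_{j-1}$. We quote three classical facts.
\begin{enumerate}
\item[(i)] $\Gamma_k^+$ is an open convex cone, on which $\partial\sigma_k/\partial\kappa_i>0$ for each $i$ (\cite{G}; see also \cite[Section 2]{HS}).
\item[(ii)] For $1\le j\le k$, the function $q_j$ is concave on $\Gamma_k^+$ (\cite[Section 2]{HS}, extending \cite{ML}).
\item[(iii)] If $a_1,\dots,a_n>0$, then $q_1(a)\ge\dots\ge q_n(a)$ (Newton's inequalities \cite{HLP}).
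\end{enumerate}
For a symmetric matrix $K$, both $\sigma_j(K)$ and the condition $K\in\Gamma_k^+$ refer to its eigenvalues $\kappa$. The Newton tensor is
\begin{equation}\label{eq:newton}
[T_{k-1}(K)]_{ij}=\frac{\partial\sigma_k(K)}{\partial K_{ij}}
=\frac1{(k-1)!}\,\delta^{i\,i_1\dots i_{k-1}}_{j\,j_1\dots j_{k-1}}K_{i_1j_1}\cdots K_{i_{k-1}j_{k-1}} .
\end{equation}
If $K$ is diagonal, then so is $T_{k-1}(K)$, with entries $\partial\sigma_k/\partial\kappa_i$. Its trace is $(n-k+1)\sigma_{k-1}(K)$.

The next lemma amounts to a lower bound for $\det T_{k-1}(K)$. For related estimates of the entries $\partial\sigma_k/\partial\kappa_i$, see \cite{LT}.

\begin{lemma}\label{alg}
If $K\in\Gamma_k^+$ and $A$ is symmetric and positive semidefinite, then
\[
\sigma_k(K)^{k-1}\,\sigma_{k-1}(K)^{n-k}\,\det A\le\big(\tr(T_{k-1}(K)A)\big)^n .
\]
\end{lemma}

\begin{proof}
By continuity we may assume $A>0$. Choose an orthonormal basis in which $K=\operatorname{diag}(\kappa)$, and let $a\in\Gamma_n^+$ be the diagonal of $A$. Since $q_j$ is concave and homogeneous of degree one, $q_j(a)\le\nabla q_j(\kappa)\cdot a$ for $j\le k$. Divide by $q_j(\kappa)$ and sum over $j$. As $\sigma_k=q_1\cdots q_k$, this gives
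\[
\sum_{j=1}^k\frac{q_j(a)}{q_j(\kappa)}\le\nabla\log\sigma_k(\kappa)\cdot a=\frac{\tr(T_{k-1}(K)A)}{\sigma_k(K)}=:\tau .
\]
All terms on the left are positive, so $q_j(a)\le\tau q_j(\kappa)$ for $j\le k$. By (iii), $q_j(a)\le q_k(a)\le\tau q_k(\kappa)$ for $j>k$. Hadamard's determinant inequality now yields
\[
\det A\le a_1\cdots a_n=q_1(a)\cdots q_n(a)\le\tau^n\,\sigma_k(\kappa)\,q_k(\kappa)^{n-k},
\]
which is the assertion.
\end{proof}

\subsection{The shifted Newton tensor of a hypersurface}

On a $k$-convex hypersurface $M$, set
\[
T=T_{k-1}(I+L),\qquad w=\sigma_{k-1}(I+L),\qquad h=\tr(TL).
\]

\begin{lemma}\label{shift}
The following hold on $M$.
\begin{enumerate}
\item[(a)] $\sum_{j<k}\sigma_j(L)\le w\le C\sum_{j<k}\sigma_j(L)$, and $0\le h\le C\,(w+\sigma_k(L))$.
\item[(b)] $0<T\le nw\,I$, and $\dv T=0$.
\item[(c)] $w^{n-1}\det A\le C\,(\tr(TA))^n$ for every symmetric $A\ge0$.
\end{enumerate}
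\end{lemma}

\begin{proof}
We use the expansion
\begin{equation}\label{eq:expand}
\sigma_m(I+sL)=\sum_{j=0}^m\binom{n-j}{m-j}s^j\sigma_j(L).
\end{equation}
For $m\le k$ and $s=1$, every term is nonnegative and the first is positive. Hence $I+L\in\Gamma_k^+$. The case $m=k-1$ gives the bounds for $w$. The bounds for $h$ follow because $h=\frac d{ds}\big|_{s=1}\sigma_k(I+sL)$. This proves (a).

By (i) we have $T>0$, so $T\le(\tr T)I\le nwI$. By the Codazzi equations, $\nabla_i(I+L)_{pq}$ is symmetric in $i$ and $p$. The Kronecker symbol in \eqref{eq:newton} is antisymmetric in its upper indices, so $\nabla_iT_{ij}=0$, as in \cite{R}. This proves (b).

Finally, \eqref{eq:expand} and (a) give $\sigma_k(I+L)\ge\sum_{j<k}\sigma_j(L)\ge w/C$. So (c) follows from Lemma \ref{alg} with $K=I+L$.
\end{proof}

\section{Proof of the main theorem}

Let $M$ be $k$-convex. Then $d\mu_j=\sigma_j(L)\,d\mu_M$ is a nonnegative measure for $0\le j\le k$. For compact $E\subset M$ define
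\[
\rho_k(E)=\max_{0\le j\le k-1}\mu_j(E)^{\frac1{n-j}} .
\]
This quantity scales like a length, and it is positive when $E$ has nonempty interior. All the geometry of the proof lies in the following inequality.

\begin{proposition}\label{iso}
Let $1\le k\le n$ and let $M$ be $k$-convex. Let $\Omega\subset M$ be a nonempty compact domain, not necessarily connected, with smooth and possibly empty boundary. Then $\rho=\rho_k(\Omega)$ satisfies
\begin{equation}\label{eq:iso}
\rho^{n-k}\le C\Big(\mu_k(\Omega)+\sum_{j=0}^{k-1}\rho^{-(k-1-j)}\int_{\partial\Omega}\sigma_j(L)\Big).
\end{equation}
\end{proposition}

We postpone the proof to Section 4 and first integrate \eqref{eq:iso} over level sets. For $f\ge0$ continuous with compact support, put
\[
N_k(f)=\int_0^{\max f}\rho_k(\{f\ge t\})^{n-k}\,dt\quad(k\ge1),\qquad N_0(f)=0 .
\]

\begin{lemma}\label{step}
Let $1\le k\le n$ and let $M$ be $k$-convex. Let $f,g\ge0$ be continuous with compact support. Suppose that on $\{f>0\}$ the function $f$ is smooth and $|\nabla f|\le g$. Then
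\[
N_k(f)\le C\Big(\int_Mf\,d\mu_k+\int_Mg\,d\mu_{k-1}+N_{k-1}(g)\Big).
\]
\end{lemma}

\begin{proof}
For $0<t<\max f$ let $\Omega_t=\{f\ge t\}$ and $r(t)=\rho_k(\Omega_t)$. The function $r$ is positive and nonincreasing. Put $R=r\circ f$ on $D=\{0<f<\max f\}$. By Sard's theorem, Proposition \ref{iso} applies to $\Omega_t$ for almost every $t$. Integrating in $t$ and using the coarea formula, we get
\[
N_k(f)\le C\Big(\int_Mf\,d\mu_k+\sum_{j=0}^{k-1}\int_Dg\,R^{-(k-1-j)}\,d\mu_j\Big).
\]
The term $j=k-1$ is at most $\int_Mg\,d\mu_{k-1}$.

Now fix $j\le k-2$ and write $b=k-1-j$, so that $0<b<n-j$. The set $\{R\le s\}$ is covered by those $\Omega_t$ with $r(t)\le s$. These sets are nested, and each has $\mu_j(\Omega_t)\le s^{n-j}$. Hence $\mu_j(\{R\le s\})\le s^{n-j}$. For every Borel set $E\subset D$ it follows that
\[
\int_ER^{-b}\,d\mu_j\le\int_0^\infty\min\{\mu_j(E),s^{n-j}\}\,\frac{b\,ds}{s^{b+1}}
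=\frac{n-j}{n-k+1}\,\mu_j(E)^{\frac{n-k+1}{n-j}} .
\]
Take $E=D\cap\{g\ge t\}$ and integrate in $t$:
\[
\int_Dg\,R^{-b}\,d\mu_j\le n\int_0^{\max g}\mu_j(\{g\ge t\})^{\frac{n-k+1}{n-j}}\,dt\le n\,N_{k-1}(g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $f_m=|\nabla^m\p|$ is smooth where it is positive, and there $|\nabla f_m|\le f_{m+1}$. Also, $M$ is $(k-m)$-convex for $0\le m\le k-1$. So Lemma \ref{step} gives
\[
N_{k-m}(f_m)\le C\Big(\int_Mf_m\,d\mu_{k-m}+\int_Mf_{m+1}\,d\mu_{k-m-1}+N_{k-m-1}(f_{m+1})\Big).
\]
Chaining these $k$ inequalities and using $N_0=0$, we obtain
\[
N_k(|\p|)\le C\sum_{m=0}^k\int_M|\nabla^m\p|\,d\mu_{k-m}.
\]
If $k=n$, the left side equals $\max|\p|$, and we are done. If $k<n$, let $p=\frac{n-l}{n-k}>1$. Minkowski's inequality, applied to $|\p|=\int_0^{\max|\p|}\mathbf 1_{\{|\p|\ge t\}}\,dt$, gives
\[
\|\p\|_{L^p(\mu_l)}\le\int_0^{\max|\p|}\mu_l(\{|\p|\ge t\})^{\frac{n-k}{n-l}}\,dt\le N_k(|\p|).
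\]
This is \eqref{eq:main}.
\end{proof}

\section{Proof of Proposition \ref{iso}}

Let $T$, $w$ and $h$ be as in Section 2.2, and put $W=\int_\Omega w>0$.

\medskip
\noindent\textbf{Step 1: the ABP estimate.} We claim that
\begin{equation}\label{eq:abp}
W^{\frac{n-1}n}\le C\Big(\int_\Omega h+\int_{\partial\Omega}w\Big).
\end{equation}
The left side is subadditive over components, so we may assume that $\Omega$ is connected. Let $\eta$ be the outward unit conormal of $\partial\Omega$, and define $\alpha\ge0$ by
\[
\alpha W=\int_\Omega h+n\int_{\partial\Omega}w .
\]
This is the compatibility condition for the linear Neumann problem
\[
\dv(T\nabla u)=\alpha w-h\ \text{ in }\Omega,\qquad\langle T\nabla u,\eta\rangle=nw\ \text{ on }\partial\Omega .
\]
Since $T$ is smooth and positive definite and the data are smooth, there is a solution $u\in C^\infty(\Omega)$. Because $\dv T=0$, it satisfies $\tr(TD^2u)=\alpha w-h$. Define
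\[
\Phi(x,t)=\nabla u(x)+t\nu(x)\in\mathbb R^{n+1},\qquad A(x,t)=D^2u(x)+tL(x).
\]
The tangential part of $d_x\Phi$ is $A$, and $\partial_t\Phi=\nu$. So the Jacobian of $\Phi$ is $|\det A|$.

The set $Z=\{(x,t)\in\Omega\times(-1,1):A(x,t)\ge0\}$ is mapped by $\Phi$ onto a set containing the open unit ball $B^{n+1}$. Indeed, let $|\xi|<1$ and $v=u-\langle\xi,i\rangle$. On $\partial\Omega$ the vector $T\eta$ points outward, since $\langle T\eta,\eta\rangle>0$. By Lemma \ref{shift}(b),
\[
\langle\nabla v,T\eta\rangle=nw-\langle\xi,T\eta\rangle>0\quad\text{on }\partial\Omega .
\]
Hence $v$ attains its minimum at an interior point $x$. Put $t=\langle\xi,\nu(x)\rangle\in(-1,1)$. Then $\nabla v(x)=0$ says that $\xi=\Phi(x,t)$. Since $D^2\langle\xi,i\rangle=-\langle\xi,\nu\rangle L$, we also have $A(x,t)=D^2v(x)\ge0$.

On $Z$ we have $0\le\tr(TA)=\alpha w-(1-t)h\le\alpha w$, because $h\ge0$. Lemma \ref{shift}(c) therefore gives $\det A\le C\alpha^nw$ on $Z$. By the area formula,
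\[
|B^{n+1}|\le\int_Z\det A\,d\mu_M\,dt\le C\alpha^nW .
\]
Thus $W^{\frac{n-1}n}\le C\alpha W$, which proves \eqref{eq:abp}.

\medskip
\noindent\textbf{Step 2: the choice of scale.} Dilating the immersion by $\lambda>0$ preserves $k$-convexity and multiplies both sides of \eqref{eq:iso} by $\lambda^{n-k}$. We may therefore assume that $\rho=\delta$, where $\delta=\delta(n,k)\in(0,1)$ is fixed below. Then $\mu_j(\Omega)\le\delta^{n-j}$ for every $j<k$, with equality for some $j$. By Lemma \ref{shift}(a) and \eqref{eq:abp},
\[
\delta^n\le W\le C_1\delta,\qquad
W^{\frac{n-1}n}\le C_2\Big(W+\mu_k(\Omega)+\sum_{j=0}^{k-1}\int_{\partial\Omega}\sigma_j(L)\Big),
\]
where $C_1$ and $C_2$ depend only on $n$ and $k$. Choose $\delta$ so that $C_2(C_1\delta)^{1/n}\le\frac12$. Then $C_2W\le\frac12W^{\frac{n-1}n}$, and this term can be absorbed on the left:
\[
\tfrac12\,\delta^{n-1}\le\tfrac12\,W^{\frac{n-1}n}\le C_2\Big(\mu_k(\Omega)+\sum_{j=0}^{k-1}\int_{\partial\Omega}\sigma_j(L)\Big).
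\]
Since $\rho=\delta$ depends only on $n$ and $k$, this is \eqref{eq:iso}. \qed

\end{document}
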